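\documentclass[aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\Cl}{\mathcal C}

\begin{document}
\title{The crossover from 2D to 3D percolation, one layer at a time.\\
A power-law bound on the shift due to a single layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bond percolation in a film made of $h$ layers of the cubic lattice, and ask how much a single layer is worth. The scaling theory of the 2D--3D crossover suggests that the last layer lowers the threshold $p_c(h)$ by about $h^{-1-1/\nu_3}$. The rigorous lower bound given by the enhancement method is exponentially small in $h$. We prove a power law: $p_c(h-1)-p_c(h)\ge h^{-C}$ for every $h\ge2$, where $C$ is an absolute constant. More generally, at any $p$ between the bulk threshold and $p_c(h)$, removing a layer outweighs raising $p$ by $h^{-C}$ for all connection probabilities, up to a lateral blur of size $h^C$. This yields inequalities between consecutive films for the parallel correlation length, the average mass and the mass distribution of the clusters. No scaling hypothesis is used. The exponent $C$ that we obtain is far from the predicted one.
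\end{abstract}
\maketitle

\section{Introduction}

A film is three-dimensional at short distances and two-dimensional at long ones, so its percolation properties depend on its thickness. Clerc et al.\ \cite{clerc} met this dependence in the conductivity of composite layers. It also enters the model of Long and Lequeux \cite{ll}, in which a polymer film becomes glassy when its slow domains percolate. With this application in mind, Sotta and Long \cite{sl} described the crossover by scaling arguments and simulations. They found that the threshold of a film of $h$ layers exceeds the bulk threshold $p_c$ by about $\alpha h^{-1/\nu_3}$, with $\nu_3\approx0.88$. They also expressed the correlation length, the average mass and the mass distribution through the variable $h^{1/\nu_3}|p-p_c(h)|$.

Rigorous results are more recent. Grimmett and Marstrand \cite{gm} proved that $p_c(h)\to p_c$. Duminil-Copin, Kozma and Tassion \cite{dkt} gave the rate $O(1/\sqrt{\log h})$. In high dimensions the total shift is of order $h^{-2}$, by work of Gu, Hutchcroft and Li \cite{ghl}. A film of fixed thickness has no infinite cluster at its threshold \cite{dst}, and satisfies box-crossing estimates \cite{ntw}. In the bulk, the connection inequality proposed by Kozma and Nitzan \cite{kn} and its successors have led to polynomial decay at $p_c$ \cite{feng} and to scaling relations in three dimensions \cite{glz}.

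The question addressed here is finer than that of the total shift: by how much does \emph{each} layer move the threshold? An estimate of $p_c(h)-p_c$, even up to constant factors, does not answer it, because the threshold might fall in rare jumps separated by long plateaus. The enhancement argument of Aizenman and Grimmett \cite{ag} shows that $p_c(h-1)>p_c(h)$. However, it carries a pivotal bond from the middle of the film to the surface by prescribing at least of order $h$ bonds, so the resulting bound is at best exponentially small. We know of no better bound in the literature. We prove that
\begin{equation}\label{gap}
p_c(h-1)-p_c(h)\ \ge\ h^{-C}\qquad\text{for all }h\ge2,
\end{equation}
as part of a comparison between the two films that holds on all large lateral scales.

The idea is to reroute paths through finite clusters, instead of through prescribed bonds. Such clusters are supplied by the percolation process itself, at a polynomial price, and they come with their own insulation. Polynomial versions of the enhancement argument were developed by Duminil-Copin, Hil\'ario, Kozma and Sidoravicius in the plane \cite{dhks}, and by Castro, Sanchis and Silva in films of fixed thickness \cite{css}. The latter authors also overwrite a configuration with a cluster from an independent one. These are the closest earlier works. Both rest on planar crossing estimates and move pivotal bonds laterally, whereas we must move them across a thick film. We also borrow seeds and steering from \cite{gm}, the passage from fixed paths to clusters from \cite{feng}, the counting of clusters from \cite{akn}, and the sliding of clusters until first contact from Madras \cite{madras}.

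Section \ref{back} collects the background and states the results. Section \ref{finite} shows that a film below its threshold contains enough finite clusters. Section \ref{both} uses this to construct two kinds of clusters that join both interfaces. Section \ref{move} describes the procedure that moves a pivotal bond to the surface. Section \ref{results} deduces the results on thresholds, correlation lengths and masses.

\section{Background on percolation}\label{back}

\subsection{Definitions and known results}

The film of thickness $h$ is $F_h=\Z^2\times\{1,\dots,h\}$, with nearest-neighbour bonds. We call layer $1$ the \emph{floor} and layer $h$ the \emph{roof}. A \emph{roof bond} has both ends in the roof. A site $x$ has lateral position $\bar x=(x_1,x_2)$ and height $x_3$. Lateral distances are measured in the sup norm. For $z\in\Z^2$ we put
\[
B_r(z)=\{x:|\bar x-z|\le r\},\qquad \partial B_r(z)=\{x:|\bar x-z|=r\},
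\]
and we omit $z$ when it is $0$. Under $\PP^h_p$ the bonds of $F_h$ are open independently with probability $p$. The open cluster of $x$ is $\Cl(x)$, and $U\lr V$ means that an open path joins $U$ to $V$.

The parallel correlation length is defined by
\[
1/\zeta_\|(h,p)=-\limsup_{n\to\infty}\,n^{-1}\log\PP^h_p(B_0\lr\partial B_n).
\]
As in \cite{sl}, $n(m)$ is the number of clusters of mass $m$ per site. Thus $m\,n(m)$ is the probability that $|\Cl(x)|=m$, averaged over the height of $x$. The average mass and the generating function of the masses are
\[
M(h,p)=\sum_m m^2n(m),\qquad G(h,p,\lambda)=\sum_m m\,n(m)\,(1-e^{-\lambda m}).
\]

We use the Harris inequality, Russo's formula and the bounds $1/5\le p_c\le p_c(h)\le1/2$ \cite{grimmett}, together with four quoted results.
\begin{enumerate}
\item[(K1)] \cite{dst} The film $F_h$ has almost surely no infinite cluster at $p_c(h)$.
\item[(K2)] \cite[Lemma 3.1]{knach} In $\Z^3$, let $\Lambda_r=[-r,r]^3$. For $p\ge p_c$ and $r\ge1$, the probabilities that $0$ is joined to $w$ inside $\Lambda_r$, summed over the boundary sites $w$ of $\Lambda_r$, add up to at least $1$.
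\item[(K3)] \cite{lss} There is $\varepsilon_*>0$ with the following property. If each site of $\Z^2$ is good with probability at least $1-\varepsilon_*$, independently of the sites at distance more than $16$, then the origin lies on an infinite path of good sites with probability at least $3/4$.
\item[(K4)] \cite[Theorem 2]{feng} Take independent bonds with arbitrary probabilities on a finite graph, a site $o$, and sets of sites $S\not\ni o$ and $T$. Then
\[
\PP(o\lr S,\ o\nlr T)\le\max_\gamma\PP(\gamma\nlr T)^{1/3}.
\]
The maximum is over deterministic self-avoiding paths $\gamma$ from $o$, stopped at their first site in $S$.
\end{enumerate}

\subsection{Changing the thickness by one layer}

If one differentiates the shift law of \cite{sl}, one expects the $h$th layer to be worth a change of $p$ of order $h^{-1-1/\nu_3}\approx h^{-2.14}$. This is only a prediction and plays no role below. Our result is that the layer is worth at least some fixed power of $h$.

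\begin{theorem}
There is an integer $C$ such that the following holds for all $h\ge2$ and $p\in[p_c,p_c(h)]$. Let $\delta=h^{-C}$. For all finite sets $U,V\subset F_{h-1}$,
\begin{equation}\label{main}
\PP^{h-1}_{p+\delta}(U\lr V)\le\PP^h_p(U^+\lr V^+),
\end{equation}
where $U^+$ denotes the set of sites of $F_h$ within lateral distance $h^C$ of $U$.
\end{theorem}

\begin{corollary}
Inequality \eqref{gap} holds. Moreover, for $h,p,\delta$ as above and all $\lambda>0$,
\begin{align}
\zeta_\|(h-1,p+\delta)&\le\zeta_\|(h,p),\label{zeta}\\
G(h-1,p+\delta,\lambda)&\le81\,h^{4C+2}\,G(h,p,\lambda),\label{gen}\\
M(h-1,p+\delta)&\le81\,h^{4C+2}\,M(h,p).\label{mass}
\end{align}
\end{corollary}

To pass from one film to the next, let $\PP_{p,t}$ be the law on $F_h$ in which roof bonds have probability $t$ and all other bonds have probability $p$. It is invariant under lateral isometries. From now on we assume
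\[
h\ge2,\qquad p_c\le p\le p_c(h),\qquad 0\le t\le p,
\]
and write $\PP=\PP_{p,t}$. By (K1), there is no infinite cluster under $\PP$.

Exponents such as $A$ and $k$ are positive integers that do not depend on $h$, $p$ or $t$. The value of $A$ may change from one statement to the next. Since $h\ge2$, numerical factors can be absorbed into powers of $h$. A probability is called \emph{polynomial} if it is at least $h^{-A}$ for such an exponent.

\subsection{Percolation in a finite box}

The first lemma is a standard reflection argument; see \cite{cerf}.

\begin{lemma}\label{axis}
Let $x,y\in\Z^3$ differ in one coordinate only, by $m\ge1$. At $p\ge p_c$, with probability at least $cm^{-4}$, they are joined by an open path that stays between them in that coordinate and within distance $m$ of $x$ in the other two. Here $c>0$ is absolute.
\end{lemma}

\begin{proof}
Let $m=2r$. The box $\Lambda_r$ has at most $26r^2$ boundary sites. By (K2) and symmetry, some site $w$ on a face normal to $y-x$ is joined to $0$ in $\Lambda_r$ with probability at least $1/(26r^2)$. So is its mirror image $w'$ on the opposite face. By the Harris inequality, $w$ and $w'$ are joined in $\Lambda_r$ with probability at least $(26r^2)^{-2}$. Translate this pair onto $x,y$. If $m$ is odd, use one more bond.
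\end{proof}

It follows that there is a polynomial $q_0$ such that
\begin{equation}\label{vert}
\PP\big(x\lr y\text{ in }B_h(\bar x)\big)\ge q_0\qquad\text{whenever }\bar x=\bar y .
\end{equation}
If one of the two sites is in the roof, start with the vertical bond below it, so that no roof bond is needed.

We shall also use a simple remark. A path from $x$ to $\partial B_\rho(\bar x)$ contains at least $\rho/(3R)$ sites whose boxes of radius $R$ are disjoint, namely its first sites at lateral distances $0,3R,6R,\dots$ from $x$.

\begin{lemma}\label{floor}
For every $k$ there is $A$ such that, with $R=h^A$ and for every site $x$,
\[
\PP\big(x\lr\partial B_R(\bar x),\ x\text{ is not joined to the floor in }B_{2R}(\bar x)\big)\le h^{-k}.
\]
\end{lemma}

\begin{proof}
By the remark and \eqref{vert}, a fixed path from $x$ to $\partial B_R(\bar x)$ fails to be joined to the floor in $B_{2R}(\bar x)$ with probability at most $(1-q_0)^{R/(3h)}$. Apply (K4) in this box and take $A$ large.
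\end{proof}

\section{Finite clusters in a film below its threshold}\label{finite}

A local event of polynomial probability cannot force a cluster to go very far, since otherwise the film would percolate. The precise statement is as follows.

\begin{lemma}\label{confine}
For every $k$ there is $A$ with the following property. Let $v$ be a site, let $I$ be an event depending only on the bonds in $B_{h^k}(\bar v)$, and let $J$ be a decreasing event. If $\PP(I\cap J)\ge h^{-k}$, then
\[
\PP\big(I\cap J\cap\{v\nlr\partial B_{h^A}(\bar v)\}\big)\ge h^{-A}.
\]
\end{lemma}

\begin{proof}
Put $R=h^k$, $\rho=h^{K}$, $L=3\rho$ and $\eta=h^{-K'}$, where $K>k$ and $K'$ will be chosen in terms of $k$. Let $\mathcal F$ be generated by the bonds in $B_R(\bar v)$, and set
\[
u=\PP\big(v\nlr\partial B_L(\bar v)\mid\mathcal F\big).
\]
We claim that $\PP(u<\eta)\le h^{-k}/2$. This is enough. Indeed, by the Harris inequality for the bonds outside $B_R(\bar v)$,
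\[
\PP\big(I\cap J\cap\{v\nlr\partial B_L(\bar v)\}\big)\ge\mathbb E\big[1_I\,\PP(J\mid\mathcal F)\,u\big]\ge\eta\,h^{-k}/2 .
\]
Suppose then that $\PP(u<\eta)>h^{-k}/2$. We shall construct an infinite cluster.

\emph{Seeds.} Let $\Sigma_1,\dots,\Sigma_8$ be the images of $\{y_1=L,\ 0\le y_2\le L\}$ under the symmetries of the square. All heights are included. Put
\[
u_i=\PP\big(v\nlr\bar v+\Sigma_i\text{ in }B_L(\bar v)\mid\mathcal F\big).
\]
The Harris inequality gives $\prod_iu_i\le u$. By symmetry, each event $\{u_i<\eta^{1/8}\}$ therefore has probability at least $h^{-k}/16$. These events are increasing, so all eight occur with probability at least $(h^{-k}/16)^8$. In that case we say that there is a \emph{seed} at $v$. Seeds at the other sites of the same layer are defined by translation.

For a site $x$, let $v(x)$ be the site of that layer with the same lateral position as $x$. Call $x$ \emph{fertile} if $x\lr v(x)$ in $B_h(\bar x)$ and there is a seed at $v(x)$. This event depends only on $B_R(\bar x)$. Its probability is at least $q=q_0(h^{-k}/16)^8$, which does not depend on $K$ or $K'$. Furthermore, for each $i$,
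\[
\PP\big(x\text{ is fertile},\ x\nlr\bar x+\Sigma_i\text{ in }B_L(\bar x)\big)\le\eta^{1/8}.
\]

\emph{From seeds to clusters.} Let $T_1,\dots,T_8$ be the corresponding images of $\{2\rho\le y_1\le4\rho,\ -\rho\le y_2\le4\rho\}$. Then $z+\Sigma_i\subset T_i$ whenever $|z|\le\rho$. Let $\gamma$ be a fixed path from $x$, stopped on $\partial B_\rho(\bar x)$. It has between $\rho/(3R)$ and $\rho$ sites that are fertile independently of each other. Hence
\begin{equation}\label{eps}
\PP\big(\gamma\nlr\bar x+T_i\text{ in }B_{4\rho}(\bar x)\big)\le e^{-q\rho/(3R)}+\rho\,\eta^{1/8}=:\varepsilon^3 .
\end{equation}
Call $x$ \emph{active} if $x\lr\partial B_\rho(\bar x)$. By (K4), the probability that $x$ is active but not joined to $\bar x+T_i$ in $B_{4\rho}(\bar x)$ is at most $\varepsilon$.

Call $c\in L\Z^2$ \emph{good} if every active $x\in B_{6L}(c)$ is joined in $B_{4\rho}(\bar x)$ to all eight sets $\bar x+T_i$. This depends only on $B_{8L}(c)$, and it fails with probability at most $8h(12L+1)^2\varepsilon$. Choose first $K$ and then $K'$ so large that this bound is at most $\min(\varepsilon_*,1/4)$ for all $h\ge2$.

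\emph{Steering.} Let $c$ be good and let $c'$ be one of its neighbours in $L\Z^2$. We show that a cluster with an active site in $B_{3L}(c)$ also has one in $B_{3L}(c')$. Define
\[
\Phi(x)=\max(|x_1-c'_1|,2L)+\max(|x_2-c'_2|,2L).
\]
On $B_{3L}(c)$ we have $\Phi\le7L$. Conversely, $\Phi(x)\le7L$ implies $x\in B_{6L}(c)$.

Let $x$ be active, with $\Phi(x)\le7L$ and, say, $|x_1-c_1'|>3L$. Choose $T_i$ so that it points towards $c'$ in the first coordinate, and so that its longer side points towards $c'$ in the second. As $c$ is good, $x$ is joined to some $y\in\bar x+T_i$, and $y$ is again active. In passing from $x$ to $y$, the first term of $\Phi$ falls by at least $2\rho$ and the second rises by at most $\rho$. After finitely many such steps we reach $B_{3L}(c')$.

By (K3), the origin lies on an infinite good path with probability at least $3/4$. By \eqref{eps}, the box $B_\rho$ contains an active site with probability at least $3/4$. When both events occur there is an infinite cluster. This contradiction proves the claim.
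\end{proof}

\section{Clusters joining both interfaces of a film of thickness $h$}\label{both}

\subsection{Two distinct clusters that meet at the roof}

We need two insulated clusters that cross the whole film and are separated by a single roof bond. We find them by raising the roof and counting the clusters that merge.

\begin{lemma}\label{fork}
There is $A$ such that, for each $h$ and $p$, some $t\in[h^{-A},p]$ has the following property. If $f=ab$ is a roof bond, then with $\PP_{p,t}$-probability at least $h^{-A}$ the clusters $\Cl(a)$ and $\Cl(b)$ are distinct, both meet the floor, and both lie in $B_{h^A}(\bar a)$.
\end{lemma}

\begin{proof}
\emph{An arch.} Start with $t=0$ and a roof site $x$. By \eqref{vert} and Lemma \ref{confine}, there is $R_1=h^{A_1}$ such that, with polynomial probability, $\Cl(x)$ meets the floor and avoids $\partial B_{R_1}(\bar x)$. Put $m=3R_1$ and $y=x+me_1$. The same event for $y$ is independent of the event for $x$.

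Now add layers above the film, with bonds of probability $p$, up to height $H=h+2m+1$. Apply Lemma \ref{axis} to the three segments between the successive points
\[
x+e_3,\qquad x+(m+1)e_3,\qquad y+(m+1)e_3,\qquad y+e_3 .
\]
Together with the two vertical bonds above $x$ and $y$, this joins $x$ to $y$ above the film with polynomial probability, independently of the film. We call the intersection of the three events an \emph{arch}. It has polynomial probability $q_1$, and it depends only on a lateral square of side $4m$.

\emph{Counting.} Replace $\Z^2$ by a torus of side $n$, a large multiple of $4m$. Consider $k$ layers over this torus, with top horizontal bonds of probability $t$ and all other bonds of probability $p$. Let $N_k(t)$ be the expected number of clusters that meet the floor. Clearly $N_{k+1}(0)=N_k(p)$. Each arch merges two such clusters, and arches in disjoint squares merge different pairs. Hence
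\[
N_h(0)-N_H(p)\ge(n/4m)^2q_1 .
\]
By Russo's formula, $-N_k'(t)=2n^2\varphi_k(t)$. Here $\varphi_k(t)$ is the probability that, once a given top horizontal bond is removed, its two ends lie in distinct clusters that both meet the floor. Therefore
\[
\sum_{k=h}^H\int_0^p\varphi_k(t)\,dt\ge\frac{q_1}{32m^2}.
\]
Put $q_2=q_1/(32m^2(2m+2))$, which is polynomial and independent of $n$. For some $k$ the integral is at least $q_2$. As $\varphi_k\le1$, there is $t\in[q_2/2,p]$ with $\varphi_k(t)\ge q_2/2$.

Keep only the top $h$ of these $k$ layers. They form a film over the torus with parameters $(p,t)$. Deleting the lower layers keeps the two clusters distinct, and each of them still reaches the lowest remaining layer. Thus, with probability at least $(1-t)q_2/2\ge q_2/4$, the ends $a,b$ of a given roof bond lie in distinct clusters that both meet the floor.

\emph{Confinement.} Choose $R$ by Lemma \ref{floor}, with error at most $q_2/16$. Let $I$ be the event that each of $a,b$ is joined to the floor in $B_{2R+1}(\bar a)$. Let $J$ be the decreasing event that $a\nlr b$ in $B_{\lfloor n/3\rfloor}(\bar a)$. For large $n$ these events have the same joint law on the torus and in $F_h$. Hence $\PP_{p,t}(I\cap J)\ge q_2/8$.

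Apply Lemma \ref{confine} to $v=a$. Include the resulting confinement event in $J$, and apply the lemma again to $v=b$. With polynomial probability, $I\cap J$ occurs and both clusters lie in $B_{h^A}(\bar a)$. The exponent $A$ does not depend on $n$ or $t$, so we may take $n>3h^A+3$ from the start. Then $J$ implies that the clusters are distinct.
\end{proof}

From now on $t$ is fixed as in Lemma \ref{fork}. Every bond has probability between $t\ge h^{-A}$ and $1/2$.

\subsection{Forks and rods}

On the event of Lemma \ref{fork}, put $Z=\Cl(a)\cup\Cl(b)$. Let $w\ge1$ be the larger of the two lateral widths of $Z$. Select two sites $u,u'\in Z$ that are extreme in the direction of this width. The direction and the pair $(u,u')$ take polynomially many values, so we can fix them and keep a polynomial probability $q$. After a rotation, $u_1'-u_1=w$.

We call the resulting configuration on $Z$ a \emph{fork}. Its \emph{legs} are two open paths to the floor, one from $a$ and one from $b$. They are disjoint and each visits every layer. Put
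\[
\ell=2w+1,\qquad j=u_3,\qquad o=(0,0,j).
\]
Then $3\le\ell\le h^A$ and $Z\subset B_w(\bar a)$.

A \emph{rod} is a value of $\Cl(o)$ that contains $o$ and $o+\ell e_1$, meets every layer, and lies in $[0,\ell]\times[-w,w]\times[1,h]$. Rods have polynomial probability. To see this, take two forks and open the bond $f$ in each. Reflect the second in the plane $x_1=u_1'+1/2$, and open the bond from $u'$ to its mirror image. After translating $u$ to $o$, the result is a rod. The construction is injective. The two halves occupy disjoint half-spaces and share only closed boundary bonds. Hence the rods have total probability at least $t(tq)^2$.

To cover arbitrary displacements, fix $m\in\{1,\dots,\ell\}$. Every rod contains one of the $\ell h$ sites with $x_1=\lfloor m/2\rfloor$ and $|x_2|\le w$. So there is a site $y_m$ among them such that the rods containing $y_m$ still have polynomial probability. We call them \emph{$m$-rods}.

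Given two $m$-rods, reflect the second in the plane $x_1=m/2$. The first contains $o$ and the second now contains $o+me_1$. They overlap or are adjacent, since they contain $y_m$ and its mirror image. Both lie in $B_\ell$. We call this pair a \emph{link} of length $m$ starting at $o$.

\section{Description of the procedure that moves a pivotal bond}\label{move}

For a product measure $\mu$, let $\mathrm{Piv}_\mu(e)$ be the probability that the bond $e$ is pivotal for $U\lr V$.

\begin{proposition}
There is $A$ such that, with $D=h^A$, the following holds. Let $e$ be a bond with an end at lateral position $z$. Let $U,V$ be finite sets disjoint from $B_D(z)$. Let $\mu$ be a product measure that agrees with $\PP_{p,t}$ on the bonds in $B_D(z)$. Then
\[
\mathrm{Piv}_\mu(e)\le h^A\,\mathrm{Piv}_\mu(f),
\]
where $f=ab$ is the roof bond of the fork, translated so that $\bar a=z$.
\end{proposition}

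The proof occupies this section. We take $z=0$ and $D\ge50\ell$.

\subsection{The price of implanting a cluster}

A \emph{pattern} is a finite set of sites together with the states of all bonds that touch it, the bonds leaving the set being closed. To \emph{implant} a pattern is to overwrite these bonds. The possible forks are mutually exclusive patterns with polynomial total probability. The same holds for the rods, and for the $m$-rods with a given $m$. A \emph{sample} is a random pattern of one of these kinds, drawn from its conditional law.

Let $\omega$ have law $\mu$. Let $\pi$ be an independent sample, of a kind with total probability $q$. Let $g$ be a lateral isometry that places all possible values of $\pi$ in $B_{D-1}$. If $\omega'$ is obtained by implanting $g\pi$ in $\omega$, then for every event $E$,
\begin{equation}\label{price}
\Pr(\omega'\in E)=\sum_\pi\frac{\PP(\pi)}{q}\,\mu(E\mid g\pi\text{ occurs})
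=\frac1q\sum_\pi\mu(E,\ g\pi\text{ occurs})\le\frac{\mu(E)}q .
\end{equation}
Similarly, opening a fixed bond of $B_D$ multiplies probabilities by at most $1/t$.

We prepare a library of independent samples, independent of $\omega$. It contains one fork and two shelves. Each shelf holds four rods, called \emph{plain}, and $1100$ links of each length $m\le\ell$.

A \emph{program} is a list of instructions, each of the form ``implant this sample using this isometry'' or ``open this bond''. All instructions act within $B_D$, and no sample is used twice. The length of the list is bounded by a large absolute constant. There are polynomially many programs. By iterating \eqref{price}, the output of any fixed program has law at most $h^{A}\mu$.

We shall prove the following deterministic statement.
\begin{quote}
$(*)$ If $e$ is closed and pivotal in $\omega$, then, whatever the values of the samples, some program makes $f$ pivotal.
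\end{quote}
A union bound over programs then gives $\mu(e\text{ is closed and pivotal})\le h^{A}\mathrm{Piv}_\mu(f)$, with a larger $A$. The left side is at least $\mathrm{Piv}_\mu(e)/2$, so the Proposition follows.

\subsection{Separating two paths}

The difficulty in $(*)$ is that two disjoint paths may be tightly wound around each other, so that a cluster attached to one would cut the other. The next lemma deals with this.

A \emph{sweep} is a finite sequence of finite sets of sites, each a horizontal unit translate of the previous one. It \emph{touches} a path at the first step where its graph distance from the path is at most $1$.

\begin{lemma}\label{sweep}
Let $\alpha,\beta$ be disjoint paths. Take two sweeps with no site in common, whose first sets are at graph distance at least $2$ from $\alpha\cup\beta$. Suppose that both sweeps touch $\beta$, and that at least one of them touches $\alpha$ no later than it touches $\beta$. Then we can stop the sweeps, and choose initial segments $\alpha'$ of $\alpha$ and $\beta'$ of $\beta$, so that:
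\begin{enumerate}
\item[(i)] no set of the stopped sweeps meets $\alpha'\cup\beta'$;
\item[(ii)] the last site of $\alpha'$ is adjacent to the last set of one sweep, and the last site of $\beta'$ is adjacent to the last set of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Stop each sweep when it touches $\beta$. Distances change by at most $1$ per step, so the stopped sweeps avoid $\beta$. Let $K$ be the union of their sets. Let $x$ be the first site of $\alpha$ within distance $1$ of $K$; it exists by hypothesis. End $\alpha'$ at $x$.

If $x\in K$, select the sweep that contains $x$. Otherwise select a sweep with a set adjacent to $x$. Stop the selected sweep at its first step within distance $1$ of $x$. It now avoids $\alpha'$, and its last set is adjacent to $x$. The other sweep avoids $\alpha'$ too, because the two sweeps have no common site. Its last set is adjacent to a site of $\beta$, at which we end $\beta'$.
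\end{proof}

Fix $\omega$ as in $(*)$, and fix the samples. There are disjoint open paths from $U$ and from $V$ to the two ends of $e$. Stop them when they first enter $B_{10\ell}$, and call them the \emph{outer paths}. On each, mark one site of $\partial B_{20\ell}$ and one of $\partial B_{40\ell}$.

On each side of the square $|z|=20\ell$, call \emph{gate} the set of points at distance less than $6\ell$ from the midpoint of that side. The four gates are disjoint, so one of them contains the lateral position of neither marked site. We rotate the coordinates so that this gate is on the right. Finally, we place the fork with $\bar a=0$.

A \emph{chain} will mean a sequence of placed rods in which consecutive rods overlap or are adjacent. We build one chain from each shelf, in two stages.

\subsection{Attaching rods to the legs of the fork}

Let $S^-(z)$ be the union of the four plain rods of the first shelf, each placed with one end at $(z,j)$ and the other at $(z-\ell e_1,j)$. It lies in $\{x_1\le z_1\}$. Define $S^+(z)\subset\{x_1\ge z_1\}$ in the same way from the second shelf, with the rods pointing to the right.

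Each leg has a site at height $j$. Call these sites $v$ and $v'$, with $v_1\le v_1'$. To \emph{aim at $v$} is to use the two sweeps
\[
S^-(\bar v-ie_1)\quad\text{and}\quad S^+(\bar v+ie_1),\qquad i=5\ell,5\ell-1,\dots,1 .
\]
They lie in $\{x_1<v_1\}$ and $\{x_1>v_1\}$ respectively, and both end next to $v$. We aim at $v'$ in the same way.

Suppose that, for one of the two targets, one of the sweeps touches the other leg no later than the leg of the target. Then Lemma \ref{sweep} applies. Otherwise, each of the four sweeps touches the leg of its target strictly first. In that case take the left sweep aimed at $v$ and the right sweep aimed at $v'$, and stop each when it touches. They are disjoint because $v_1\le v_1'$.

In both cases we obtain initial segments of the two legs, a left sweep and a right sweep. The sweeps are disjoint and satisfy (i) and (ii).

Let $S^-(z)$ be the last set of the left sweep, so that $-w-1\le z_1<w$ and $|z_2|\le w$. One of its four rods is adjacent to the end of a leg segment. Place the other three as in $S^-(z-\ell e_1)$, $S^-(z-2\ell e_1)$ and $S^-(z-3\ell e_1)$, which are earlier sets of the sweep. This gives a chain of four rods leading to the site $(z^-,j)$, where $z^-=z-4\ell e_1$. On the right we obtain likewise a chain leading to a site $(z^+,j)$. We have
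\[
-5\ell\le z_1^-\le-3\ell,\qquad 3\ell\le z_1^+\le5\ell,\qquad |z_2^\pm|\le w .
\]
These two \emph{inner chains} are disjoint and avoid both leg segments. They lie in $B_{5\ell}$, so they avoid the outer paths. The left one lies in $\{x_1<w\}$ and the right one in $\{x_1>-w\}$.

\subsection{Attaching rods to the outer paths}

For $i=1,2$, let $S_i(z)$ be the union of all the links of shelf $i$, placed to start at $(z,j)$ in each of the four lateral directions. This set lies in $B_\ell(z)$ and meets every layer. Hence any site $y$ belongs to $S_i(z)$ for some $z$ with $|z-\bar y|\le\ell$. We define two walks in $\Z^2$.

The first walk goes straight from $z^-$ to the left side of the square $|z|=20\ell$. It then follows this square, avoiding the right gate, to the lateral positions of the two marked sites of $\partial B_{20\ell}$. At each of them it makes a detour, within distance $\ell$, to a point $z$ for which $S_1(z)$ contains the marked site.

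The second walk goes straight from $z^+$ to the right, through the gate, to the square $|z|=40\ell$. It follows this square and makes the analogous detours, so that $S_2(z)$ covers in turn the two marked sites of $\partial B_{40\ell}$.

Each walk has at most $20$ straight pieces and length at most $1000\ell$. Moving $S_i$ along walk $i$ gives two sweeps. Every site covered by the first sweep satisfies one of
\[
x_1\le-2\ell\ \text{ and }\ |\bar x|\le22\ell,\qquad\qquad 18\ell\le|\bar x|\le22\ell\ \text{ and }\ |x_2|\ge4\ell .
\]
Every site covered by the second sweep satisfies one of
\[
x_1\ge2\ell\ \text{ and }\ |x_2|<2\ell,\qquad\qquad |\bar x|\ge38\ell .
\]
So the sweeps have no common site. Each of them avoids the fork and the inner chain of the other shelf. Their first sets lie in $B_{6\ell}$, far from the outer paths, and each sweep touches both outer paths. Name these paths $\alpha,\beta$ so that the first sweep touches $\alpha$ no later than $\beta$, and apply Lemma \ref{sweep}.

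Let $S_i(z)$ be the last set of sweep $i$. The end of one of the segments $\alpha',\beta'$ is adjacent to a rod of some link in $S_i(z)$. One or both rods of this link form a chain from that rod to $(z,j)$. From there, retrace walk $i$ to its starting point with at most $1020$ unused links of shelf $i$. Each of them starts at an earlier position of the walk or at $z$, so it lies in a set of the stopped sweep and avoids $\alpha'\cup\beta'$. Finally, append the inner chain of shelf $i$, run towards the fork.

We now have two chains of bounded length, with no common site. They avoid $\alpha'$, $\beta'$ and both leg segments. One chain begins next to the end of the outer segment from $U$, and the other next to the end of the outer segment from $V$. They finish next to the ends of different leg segments.

\subsection{Running the program}

First implant the fork. The outer segments are unaffected, and the clusters of $U$, $V$, $a$ and $b$ are pairwise disjoint. An implanted rod is isolated from everything else, so any further implant can only shrink these four clusters.

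Let $W_1,\dots,W_r$ be the chain that begins next to the segment from $U$. Implant $W_1$ and open a bond from the end of that segment to $W_1$.

Suppose that $U$ has been joined to every site of $W_k$, using only the segment and $W_1,\dots,W_k$. Take such an open path to a site of $W_k$ that lies in $W_{k+1}$ or next to it. If necessary, extend it by one bond into $W_{k+1}$. Implant $W_{k+1}$. The part of the path before its first entry into $W_{k+1}$ remains open. Open the bond by which it enters. Then $U$ is joined to every site of $W_{k+1}$, and the four clusters are still pairwise disjoint.

After the last rod, open a bond from $W_r$ to the end of the adjacent leg segment. This joins $U$ to one end of $f$, and neither to the other end nor to $V$.

Repeat the procedure for $V$ with the other chain. Its rods avoid the path just built, so that path stays open. At the end, $U$ is joined to one end of $f$, $V$ is joined to the other, and $U\nlr V$. Thus $f$ is pivotal. This proves $(*)$ and the Proposition. \qed

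\section{Percolation threshold and clusters of two consecutive films}\label{results}

\subsection{Connection probabilities}

We now prove the Theorem by interpolation, as in \cite{ag}. Let $A$ and $D$ be given by the Proposition, and let $N$ be the number of bonds in $B_D$. Put
\[
\delta_0=\frac{t}{4N},\qquad \delta_1=\frac{\delta_0}{20\,h^{A+1}} .
\]
Choose $C$ so that $h^{-C}\le\delta_1$ and $h^C\ge D+1$ for all $h$ and $p$.

Take $n$ so large that $U,V\subset B_{n-1}$, and let $V'=V\cup\partial B_n$. The event $U\lr V'$ depends only on the bonds of $B_n$. Let $\mathcal E$ be the set of non-roof bonds of $B_n$ whose two ends are at lateral distance more than $D$ from $U\cup V'$. For $s\in[0,1]$, let $\mu_s$ be the product measure with probabilities
\[
t-(1-s)\delta_0\ \text{ on roof bonds},\qquad p+(1-s)\delta_1\ \text{ on }\mathcal E,\qquad p+\delta_1\ \text{ elsewhere}.
\]

Fix $e\in\mathcal E$, with an end at lateral position $z$. Reset the $N$ probabilities in $B_D(z)$ to those of $\PP_{p,t}$. This changes the probability of any event by a factor between $1/2$ and $2$, because each single-bond weight changes by a relative amount at most $\delta_0/t=1/(4N)$. The Proposition therefore gives
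\[
\mathrm{Piv}_{\mu_s}(e)\le4h^A\,\mathrm{Piv}_{\mu_s}(f)
\]
for the event $U\lr V'$. Each roof bond $f$ arises in this way from at most $5h$ bonds $e$. By Russo's formula,
\[
\frac{d}{ds}\,\mu_s(U\lr V')=\delta_0\sum_{f\text{ roof}}\mathrm{Piv}_{\mu_s}(f)-\delta_1\sum_{e\in\mathcal E}\mathrm{Piv}_{\mu_s}(e)\ \ge\ 0 .
\]

At $s=0$, every bond of $F_{h-1}$ has probability $p+\delta_1$. Hence $\mu_0(U\lr V')\ge\PP^{h-1}_{p+\delta}(U\lr V)$.

At $s=1$, consider an open path from $U$ to $V'$. Stop it when it first comes within lateral distance $D+1$ of $V'$. Keep the part from its last visit within lateral distance $D+1$ of $U$ onwards. This part uses only roof bonds and bonds of $\mathcal E$, and all of these now have probability at most $p$. Hence
\[
\PP^{h-1}_{p+\delta}(U\lr V)\le\PP^h_p(U^+\lr V^+)+\PP^h_p\big(U^+\lr\partial B_{n-h^C}\big).
\]
By (K1), the last term tends to $0$ as $n\to\infty$. This proves \eqref{main}. \qed

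\subsection{The threshold and the correlation length}

Take $U=B_0$ and $V=\partial B_n$ in \eqref{main}. A union bound over the columns of $U^+$ gives, for large $n$,
\[
\PP^{h-1}_{p+\delta}(B_0\lr\partial B_n)\le(2h^C+1)^2\;\PP^h_p\big(B_0\lr\partial B_{n-2h^C}\big).
\]
Comparing the exponential rates proves \eqref{zeta}. At $p=p_c(h)$ the right side tends to $0$ by (K1). So $F_{h-1}$ does not percolate at $p_c(h)+h^{-C}$, which proves \eqref{gap}.

\subsection{The distribution of cluster masses}

Let $V$ contain each site of $F_{h-1}$ independently with probability $1-e^{-\lambda}$, and let $U=\{x\}$. Apply \eqref{main} to $V\cap B_n$, let $n\to\infty$, and average over $V$. The left side becomes $\mathbb E^{h-1}_{p+\delta}[1-e^{-\lambda|\Cl(x)|}]$.

Put $\kappa=h(2h^C+1)^2\le9h^{2C+1}$. At most $\kappa|\Cl(y)|$ sites lie within lateral distance $h^C$ of a cluster $\Cl(y)$. The right side is therefore at most
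\[
\sum_{y\in U^+}\mathbb E^h_p\big[1-e^{-\lambda\kappa|\Cl(y)|}\big]\le\kappa\sum_{y\in U^+}\mathbb E^h_p\big[1-e^{-\lambda|\Cl(y)|}\big]=\kappa^2\,G(h,p,\lambda).
\]
Averaging over the height of $x$ proves \eqref{gen}. Dividing by $\lambda$ and letting $\lambda\downarrow0$ gives \eqref{mass}, by monotone convergence. \qed

\section{Conclusion}

We have shown that every layer of a cubic-lattice film lowers its threshold by at least a fixed power of the thickness. The enhancement method gave only an exponentially small amount. The same shift $h^{-C}$ compares consecutive films through their correlation lengths, average masses and mass distributions, throughout the range $p_c\le p\le p_c(h)$. This puts on a rigorous footing one feature of the crossover described in \cite{sl}: the effect of the surface is algebraic in $h$, at every thickness.

Several things remain unproved. The exponent $C$ is effective, but it is much larger than the predicted $1+1/\nu_3$, and the comparison goes in one direction only. We do not obtain the critical exponents or the master function of \cite{sl}. Finally, our proof is for bond percolation, whereas the simulations of \cite{sl} concern sites. A site version would need an analogue of (K4) and a more careful way of attaching a rod to a path.

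\end{document}
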